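\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bw}{\bigwedge}
\newcommand{\oo}{\otimes}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hi}{\hat{\imath}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main*}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Where the rows of the Betti table of a Segre embedding begin and end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
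For every Segre embedding and every row of its Betti table we exhibit an explicit interval of non-zero entries, and we prove that it locates both ends of the row up to absolute constant factors. The interval is the whole row when at most two factors have dimension greater than one, when all factors are large compared with the row index, and, outside three families, for the linear strand. The proofs use linear sections, Bott's theorem, and the Laplacian of the Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$ and $a_1\geq\cdots\geq a_n\geq 1$, and put $u_i=a_i+1$ and $\Pi=u_1\cdots u_n$. Let $R$ be the homogeneous coordinate ring of the complex Segre variety
\[X=\PP^{a_1}\times\cdots\times\PP^{a_n}\subset\PP^{\Pi-1},\]
viewed as a module over the coordinate ring $S$ of $\PP^{\Pi-1}$. The entry in column $p$ and row $q$ of its Betti table is the dimension of
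\[K_{p,q}(\ul a)=\Tor^S_p(R,\CC)_{p+q}.\]
The last non-zero row has index $a_2+\cdots+a_n$. We ask where each row begins and ends.

A \emph{$q$-type} is a tuple of integers $\ul j=(j_2,\cdots,j_n)$ with $0\leq j_i\leq a_i$ and $\sum j_i=q$. With products taken over $2\leq i\leq n$, define
\begin{align*}
\ell(\ul j)&=\sum_{t\geq 0}\Big(\prod_i(j_i+1)-\prod_{j_i<t}(j_i+1)\Big),\\
r(\ul j)&=u_1\Big(\prod_i u_i-\prod_i(u_i-j_i)\Big)+\sum_{t\geq 1}\Big(\prod_{j_i\geq t}(u_i-j_i)-1\Big).
\end{align*}
Let $L=L(\ul a;q)$ be the minimum of $\ell$, and $U=U(\ul a;q)$ the maximum of $r$, over all $q$-types.

\begin{main*}
Let $1\leq q\leq a_2+\cdots+a_n$.
\begin{enumerate}
\item We have $K_{p,q}(\ul a)\neq 0$ whenever $L\leq p+q\leq U$.
\item We have $K_{p,q}(\ul a)=0$ whenever $p+q<L/3$ or $p+q>2U$.
\item The equivalence
\begin{equation}\label{eq:iff}
K_{p,q}(\ul a)\neq 0\iff L\leq p+q\leq U
\end{equation}
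holds in each of the following cases:
\begin{enumerate}
\item $a_i=1$ for all $i\geq 3$, or $q=a_2+\cdots+a_n$;
\item $a_n\geq 2n(q+1)^n$;
\item $q=1$, except possibly when $n\geq 4$ and $\ul a$ is $(3^n)$, $(4,3^{n-1})$ or $(4^n)$.
\end{enumerate}
\item If $n\geq3$ and $q=a_2+c$, with $1\leq c\leq a_3$ and $100(c+1)\leq q$, then row $q$ begins exactly at
\[p+q=L=(c+1)(a_2^2+a_2+c).\]
\end{enumerate}
\end{main*}

We conjecture that (\ref{eq:iff}) holds for all $\ul a$ and $q$, but we have not been able to prove this. Section~\ref{sec:examples} records a small open case.

As an illustration, take $X=\PP^a\times\PP^b\times\PP^1$ with $a\geq b$. By (3a), row $q$ has no gaps. It begins at $p=q^2$ for $q\leq b$ and at $p=2b^2+b+1$ for $q=b+1$, and it ends at
\[p=(a+1)(b+q)+(q-1)(b+1-q)-q.\]
For $a=b=2$ the three rows are $[1,8]$, $[4,11]$ and $[11,12]$, in agreement with the table computed in \cite{ORS}.

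For two factors the whole resolution is known by work of Lascoux \cite[Chapter~6]{Wey}, and for more factors Rubei found the beginning of the second row \cite{Rub}. The closest earlier work is that of Oeding, Raicu and Sam \cite{ORS}. They prove (1) for $q=1$, where $U=u_1\cdots u_{n-1}+u_n-2$, and they prove (\ref{eq:iff}) for products of copies of $\PP^1$. They also prove vanishing for $p+q<P(\ul a;q)$, where $P$ is a recursively defined function. Part (1) extends their non-vanishing theorem to every row, (3c) shows that their range for $q=1$ is optimal, and (3a) contains their classification.

The bound $P$ is exact for some rows, and for those it is better than $L/3$. However, it can be too small by an unbounded factor. For $\ul a=(a^n)$ and $q=a+c$ with $1\leq c\leq a$ one has $P=(a+1)(a+c^2+c)$. When $c=\lfloor\sqrt a\rfloor$, the true value given by (4) is asymptotic to $P\sqrt a/2$.

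Statement (\ref{eq:iff}) is the Segre analogue of a conjecture of Ein and Lazarsfeld on Veronese varieties \cite{EL}; see \cite{Kem} for progress on the linear strand there, and \cite{Bru} for non-vanishing on products of two projective spaces. Our proof of (1) borrows the use of linear sections from \cite{EL}, and the comparison of a small set of linear forms with a large one from \cite{EEL}. For vanishing we combine the induction of \cite{ORS} with the Laplacian method. That method was applied to two factors by Friedman and Hanlon \cite{FH}, and to certain linear syzygies on many factors by Raicu \cite{Rai}. We do not diagonalize the Laplacian. We use it to bound the first rows of the partitions occurring in the syzygies, and then we remove those rows.

Section~\ref{sec:prelim} contains the tools, and Section~\ref{sec:nonvan} proves (1). Section~\ref{sec:geom} proves (3a) and the upper bound in (2). Section~\ref{sec:left} proves the lower bound in (2), together with (4). Sections~\ref{sec:large} and~\ref{sec:linear} prove (3b) and (3c).

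\section{Preliminaries}\label{sec:prelim}

\subsection{Syzygies}
In this section $V_1,\cdots,V_n$ are non-zero vector spaces of dimensions $u_i=a_i+1$, in any order. Let $X=\prod\PP V_i$, where $\PP V_i$ parametrizes rank one quotients. Write $V=\bigotimes V_i$ and $V_T=\bigotimes_{i\in T}V_i$. A subscript $\hi$ means that the $i$-th factor is omitted.

For $\ul d\in\mathbb Z^n$ put $R_{\ul d}=\bigotimes\Sym^{d_i}V_i$, and let $K_p(\ul V;\ul d)$ be the homology of
\[\bw^{p+1}V\oo R_{\ul d-(1^n)}\overset{\partial}{\longrightarrow}\bw^pV\oo R_{\ul d}\overset{\partial}{\longrightarrow}\bw^{p-1}V\oo R_{\ul d+(1^n)}.\]
Thus $K_{p,q}(\ul a)=K_p(\ul V;q,\cdots,q)$. If $n=1$, then $K_p(V_1;d)=0$ unless $p=d=0$. Let $M$ be the kernel of $V\oo\mc O_X\to\mc O_X(1^n)$. The Koszul complex resolves $\bw^NM$ by bundles without higher cohomology, so
\[H^q_N(X):=H^q\big(X,\textstyle\bw^NM\big)=K_{N-q,q}(\ul a).\]
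In particular $H^0_N(X)=0$ for $N>0$.

A \emph{weight} of a representation of $\prod\GL(V_i)$ will mean a tuple of partitions $\lambda=(\lambda^1,\cdots,\lambda^n)$ such that $\bigotimes S_{\lambda^i}V_i$ occurs in it. A weight of $K_p(\ul V;\ul d)$ has $|\lambda^i|=p+d_i$ and $\lambda^i_1\geq d_i$. By the Littlewood--Richardson rule, if $A,B$ are polynomial representations and $\lambda$ is a weight of $A\oo B$, then $A$ has a weight contained in $\lambda$.

Fix bases $x_{i,0},\cdots,x_{i,a_i}$ of the $V_i$, with $x_{i,0}$ the highest weight vector. Let $o\in\PP V_i$ be the point where $x_{i,1},\cdots,x_{i,a_i}$ vanish. Its Borel orbit is dense, so
\begin{equation}\label{eq:o}
\text{a highest weight section of a homogeneous bundle on $\PP V_i$ is non-zero at $o$.}
\end{equation}

\subsection{The geometric technique}
Fix $i$. Let $\pi\colon X\to\PP V_i$ be the projection, and let $0\to\mc R\to V_i\oo\mc O\to\mc Q\to 0$ be the tautological sequence. The exact sequence
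\[0\to V_{\hi}\oo\mc R\to M\to M_{\hi}\oo\mc Q\to 0\]
splits locally over $\PP V_i$. Hence $R^k\pi_*\bw^NM$ is filtered with quotients
\begin{equation}\label{eq:filt}
H^k_m(X_{\hi})\oo\mc G_m,\qquad\text{where }\ \mc G_m=\bw^{N-m}(V_{\hi}\oo\mc R)\oo\mc Q^m .
\end{equation}
By Cauchy's formula and Bott's theorem \cite[2.3.3, 4.1.9]{Wey}, for $j\leq a_i$ we have
\begin{equation}\label{eq:bott}
H^j(\PP V_i,\mc G_m)=\bigoplus S_\nu V_i\oo S_{\mu^\dagger}V_{\hi},\qquad \nu=(\mu_1-1,\cdots,\mu_j-1,\,m+j,\,\mu_{j+1},\cdots,\mu_{a_i}).
\end{equation}
The sum runs over the partitions $\mu$ of $N-m$ with at most $a_i$ parts for which $\nu$ is a partition. The Leray spectral sequence now gives the following lemma, which is the argument of \cite[Section~3]{ORS} with an upper bound added.

\begin{lemma}\label{lem:level}
Let $n\geq2$, let $\lambda$ be a weight of $H^q_N(X)$, and put $D=\dim V_{\hi}$. There is an integer $0\leq j\leq\min(q,a_i)$ such that $m=\lambda^i_{j+1}-j$ satisfies $H^{q-j}_m(X_{\hi})\neq 0$ and
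\begin{equation}\label{eq:level}
(j+1)(m+j)\leq N\leq j(D-1)+(u_i-j)(m+j).
\end{equation}
\end{lemma}

\begin{proof}
The partition $\lambda^i$ occurs as some $\nu$ in (\ref{eq:bott}), with $H^{q-j}_m(X_{\hi})\neq0$. It has size $N$ and $\nu_{j+1}=m+j$. Its first $j$ parts are at most $D-1$, because $\mu_1\leq D$.
\end{proof}

We call any such $j$ a \emph{level} of $\lambda$ in direction $i$.

\subsection{The Laplacian}
Declare the chosen bases orthonormal. Give $\Sym V_i$ the inner product for which $\partial/\partial x_{i,k}$ is adjoint to multiplication by $x_{i,k}$. Embed $\bw^pV$ in $V^{\oo p}$ and $\Sym^{d_i}V_i$ in $V_i^{\oo d_i}$.

For $1\leq e\leq p$, let $J^i_e$ be the sum of the $d_i$ transpositions exchanging the factor $V_i$ of the $e$-th copy of $V$ with a factor of $V_i^{\oo d_i}$. Explicitly, it sends $x\oo f$ to $\sum_kx_{i,k}\oo x\,\partial f/\partial x_{i,k}$. For fixed $e$ these operators are self-adjoint and commute, and the eigenvalues of $J^i_e$ lie in $\{d_i,-1\}$.

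Write $\partial=\sum_v\iota_v\oo z_v$, where $z_v$ runs over the monomial basis of $V$ and $\iota_v$ is contraction. The relations $\iota_v\iota_w^*+\iota_w^*\iota_v=\delta_{vw}$ and $[\partial/\partial x_{i,l},x_{i,k}]=\delta_{kl}$ give, on $\bw^pV\oo R_{\ul d}$,
\begin{equation}\label{eq:lap}
\partial^*\partial=\sum_e\prod_i(1+J^i_e),\qquad \partial\partial^*=\prod_id_i-\sum_e\prod_iJ^i_e .
\end{equation}
For a weight $\lambda$ of $K_p(\ul V;\ul d)$, choose a unit vector $\alpha$ in the $\lambda$-isotypic component with $\partial\alpha=\partial^*\alpha=0$. Write $\av A=(A\alpha,\alpha)$ and $J^T=\sum_e\prod_{i\in T}J^i_e$.

\begin{lemma}\label{lem:content}
With $d_T=\prod_{i\in T}d_i$, we have
\[\av{J^i}\leq d_i(\lambda^i_1-d_i),\qquad \av{J^T}\geq-d_T\dim V_T,\qquad \av{J^{\hi}}\geq-d_{\hi}\,\lambda^i_1 .\]
If $d_i=1$, then also $\av{J^i}\geq\lambda^i_{u_i}-u_i$.
\end{lemma}

\begin{proof}
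On $S_\kappa W\oo W$, the sum of the transpositions involving the last factor acts on the summand $S_{\kappa+\square}W$ by the content (column minus row) of the added box \cite{OV}. So every eigenvalue of $J^i$ on the $\lambda$-isotypic component is the sum of the contents of a horizontal strip of size $d_i$ in $\lambda^i$, minus $\binom{d_i}2$. This gives the first and last inequalities.

For the other two we may assume $d_T\neq0$. By symmetry of $\alpha$ in the factors of each $V_i^{\oo d_i}$, the number $\av{J^T}$ is $d_T$ times the expectation of such a sum of transpositions, with $W=V_T$. The content of a box added to $\kappa$ is at least $-\kappa_1^\dagger\geq-\dim V_T$. When $T=\hi$, Cauchy's formula shows that only shapes with $\kappa^\dagger\subseteq\lambda^i$ contribute to $\alpha$.
\end{proof}

\begin{lemma}\label{lem:lap}
Let $n\geq2$ and let $\lambda$ be a weight of $K_p(\ul V;\ul d)$.
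\begin{enumerate}
\item If all $d_i\geq1$, then $p\geq\min_{i\neq k}d_id_k$.
\item If $n\geq3$ and all $d_i\geq\delta\geq1$, then $\max_i(\lambda^i_1-d_i)\geq\delta^2/3-p/\delta$.
\item If all $d_i\leq q$, then $p\leq q^{n-1}\sum_i\lambda^i_1+\sum_{1\leq|T|\leq n-2}q^{|T|}\dim V_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi_e=\prod_i(1+J^i_e)-\prod_iJ^i_e$, so that $\prod_i d_i+\sum_e\av{\phi_e}=0$ by (\ref{eq:lap}). Expanding $\phi_e$ and applying Lemma~\ref{lem:content} gives (3).

Consider the joint eigenspace on which $J^i_e=-1$ exactly for $i\in T$. There $\phi_e\geq0$ unless $|T|$ is even and positive, in which case $\phi_e=-\prod_id_i/d_T$. This gives (1).

For (2), consider the projectors $P^i_e=(1+J^i_e)/(d_i+1)$. When $|T|=2$ we have $P^1_e+P^2_e+P^3_e\geq1$ on the eigenspace. Therefore
\[1\leq\delta^{-2}\sum_{i\leq3}\sum_e\av{P^i_e}+p\,\delta^{-4}.\]
Let $\epsilon\geq0$ be the maximum in (2). Lemma~\ref{lem:content} gives $\sum_e\av{P^i_e}\leq p/(\delta+1)+\epsilon$. Hence
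\[\epsilon\geq\frac{\delta^2}3-\frac p{\delta+1}-\frac p{3\delta^2}\geq\frac{\delta^2}3-\frac p\delta.\qedhere\]
\end{proof}

From now on $a_1\geq\cdots\geq a_n\geq1$, unless stated otherwise. Part (1) of the lemma and the $q$-type $(q,0,\cdots,0)$ show that
\begin{equation}\label{eq:smallq}
\text{if }q\leq a_2\text{ and }H^q_N(X)\neq0,\text{ then }N\geq q^2+q\geq L .
\end{equation}

\section{Non-vanishing of syzygies of Segre products}\label{sec:nonvan}

\begin{theorem}\label{thm:nonvan}
For every $q$-type $\ul j$ we have $\ell(\ul j)\leq r(\ul j)$, and $H^q_N(X)\neq0$ for $\ell(\ul j)\leq N\leq r(\ul j)$.
\end{theorem}

\begin{proof}
Let $X'=\prod_{i\geq2}\PP V_i$, with kernel bundle $M'$, and put $\mc E=V_1\oo M'$. There is an exact sequence $0\to\mc E\to M\to\mc R\boxtimes\mc O_{X'}(1,\cdots,1)\to0$, and $\bw^k\mc R$ has no cohomology on $\PP V_1$ for $k\geq1$. Thus $H^q_N(X)=H^q(X',\bw^N\mc E)$.

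Consider the products of linear spaces
\[Y=\{x_{i,k}=0\text{ for }k>j_i\},\qquad Z=\{x_{i,k}=0\text{ for }k<j_i\}\]
in $X'$. Then $\dim Y=\operatorname{codim}Z=q$, and the two meet transversally at one point $z$. For a vector bundle $\mc F$, the Koszul resolution of $\mc O_Z$ gives a connecting map
\[\gamma\colon H^0(Z,\mc F(\ul j)|_Z)\to H^q(X',\mc F).\]
This resolution restricts on $Y$ to the resolution of $\mc O_z$. So $\gamma(s)|_Y=\gamma_Y(s(z))$, where $\gamma_Y$ is the connecting map of the latter. For the bundle $\omega_Y$ the map $\gamma_Y$ is an isomorphism, since the intermediate terms of the twisted resolution have no cohomology. It therefore suffices to find
\begin{equation}\label{eq:pair}
s\in H^0\big(Z,\textstyle\bw^N\mc E(\ul j)|_Z\big)\quad\text{and}\quad\varphi\colon\bw^N\mc E|_Y\to\omega_Y\quad\text{with}\quad\varphi(s(z))\neq0 .
\end{equation}

Let $I$ be the span of the monomials of $\bigotimes_{i\geq2}V_i$ that vanish on $Z$, so that $M'|_Z=(I\oo\mc O_Z)\oplus M_Z$. Similarly, $M_Y$ is a direct summand of $M'|_Y$. For $T\subseteq\{2,\cdots,n\}$, multiplication by $\prod_{i\notin T}x_{i,j_i}$ identifies the kernel bundle of the factors of $Z$ indexed by $T$ with a subbundle $M_{Z,T}\subseteq M_Z$. Its determinant has degree $-1$ in the directions of $T$ and degree $0$ in the others. Define $M_{Y,T}\subseteq M_Y$ in the same way. Writing $\mc E=\bigoplus_{t=0}^{a_1}M'$, put
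\[\mc A=\bigoplus_{t=0}^{a_1}\big((I\oo\mc O_Z)\oplus M_{Z,\{i:\,j_i>t\}}\big),\qquad\mc D=\bigoplus_{t=0}^{a_1}M_Y/M_{Y,\{i:\,j_i<t\}} .\]
Since $j_i\leq a_1$ for all $i$, the subbundle $\mc A\subseteq\mc E|_Z$ has rank $r(\ul j)$ and determinant $\mc O_Z(-\ul j)$. The quotient $\mc D$ of $\mc E|_Y$ has rank $\ell(\ul j)$ and determinant $\omega_Y$.

The fiber of $M_Y$ at $z$ is spanned by the monomials that are non-zero on $Y$, other than $\prod x_{i,j_i}$. All of these lie in $I$. Hence $\mc A_z\to\mc D_z$ is surjective, and in particular $\ell(\ul j)\leq r(\ul j)$.

Choose an $N$-dimensional subspace $A'\subseteq\mc A_z$ that surjects onto $\mc D_z$. The bundle $\mc E^*$ is globally generated. Contracting the generator of $(\det\mc A)(\ul j)$ with $r(\ul j)-N$ suitable sections of $\mc E^*$ gives a section $s$ such that $s(z)$ spans $\det A'$. Next choose $N-\ell(\ul j)$ sections of $\mc E^*$ that restrict to a basis of the dual of $\ker(A'\to\mc D_z)$. Wedging them with $\bw^{\ell(\ul j)}\mc E|_Y\to\det\mc D$ gives a map $\varphi$ satisfying (\ref{eq:pair}).
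\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
If $\ul j\neq\ul j'$ are $q$-types, then $j'_i<j_i$ for some $i$. So the boxes $\prod[0,j_i']$ and $\prod[j_i,a_i]$ are disjoint, and
\[\ell(\ul j')\leq u_1\prod(j_i'+1)\leq u_1\Big(\prod u_i-\prod(u_i-j_i)\Big)\leq r(\ul j).\]
The intervals in Theorem~\ref{thm:nonvan} therefore meet pairwise, and their union is $[L,U]$.
\end{proof}

\section{Vanishing via the geometric technique}\label{sec:geom}

We start our inductions at $n=1$, where the only type is the empty one, with $q=\ell=r=0$.

\begin{proposition}\label{prop:2U}
If $H^q_N(X)\neq0$, then there is a $q$-type $\ul j$ with $N\leq2\big(\Pi-u_1\prod_{i\geq2}(u_i-j_i)\big)$. In particular $q\leq a_2+\cdots+a_n$, $N\leq2U$ and $N\leq2q\,\Pi/u_n$.
\end{proposition}

\begin{proof}
Let $j_n$ be a level in direction $n$. Since $u_n-1\leq D$, inequality (\ref{eq:level}) gives $N\leq2j_nD+(u_n-j_n)m$. Now substitute the inductive bound for $m$.
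\end{proof}

\begin{proof}[Proof of part (3a) of the Main Theorem]
Fix $i\geq2$. Write a type as $\ul j=(\ul j',j)$, where $j=j_i$ and $\ul j'$ is a type for $X_{\hi}$. The definitions give
\begin{align*}
\ell(\ul j)&=(j+1)\,\ell(\ul j')+j\sum_{t=0}^j\ \prod_{j_k'<t}(j_k'+1),\\
r(\ul j)&=j(D-1)+(u_i-j)(r(\ul j')+j)-(a_i-j)\sum_{t>j}\Big(\prod_{j'_k\geq t}(u_k-j'_k)-1\Big).
\end{align*}
Compare these with (\ref{eq:level}), assuming by induction that $m\geq\ell(\ul j')$, respectively $m\leq r(\ul j')$, for some type $\ul j'$.
\begin{itemize}
\item We obtain $N\geq\ell(\ul j)$ if every non-zero entry of $\ul j'$ is at least $j$.
\item We obtain $N\leq r(\ul j)$ if every entry $j'_k>j$ equals $a_k$.
\end{itemize}
When $a_k=1$ for all $k\geq3$, the first condition holds for $i=n$ and the second holds for $i=2$. When $q=a_2+\cdots+a_n$, take $i=n$. The level is then forced to be $a_n$ and $\ul j'=(a_2,\cdots,a_{n-1})$, so both conditions hold.
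\end{proof}

\section{The beginning of a row via deletion of first rows}\label{sec:left}

In the next three statements the factors are unordered and may be one-dimensional.

\begin{lemma}\label{lem:delete}
Let $n\geq2$, let $\lambda$ be a weight of $K_p(\ul V;\ul d)$, and suppose $d_i\geq1$. Then some group $K_{p'}(\ul V';\ul d')$ has a weight $\mu$, with $\mu^k\subseteq\lambda^k$ for $k\neq i$, of one of the following two kinds.
\begin{itemize}
\item[(D)] The space $V_i$ is replaced by a non-zero space of dimension $u_i-1$, and
\[p'\leq p-\lambda^i_1,\qquad d'_i\geq d_i,\qquad\mu^i_1\leq\lambda^i_1,\qquad d'_k=d_k-1\ \text{ for }k\neq i.\]
\item[(E)] The space $V_i$ is omitted, the other $d_k$ are unchanged, and $p'=\lambda^i_1-d_i\leq p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha$ be a highest weight vector of weight $\lambda$. Put $x=x_{i,0}$, write $V_i=\CC x\oplus\ol V_i$, and let $e_i$ be the $i$-th unit vector. Each $x^t\alpha\in K_p(\ul V;\ul d+te_i)$ is zero or a highest weight vector.

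Suppose that $x^t\alpha\neq0=x^{t+1}\alpha$. By the long exact sequence for multiplication by $x$, the class $x^t\alpha$ lies in the image of the connecting map from
\[\bigoplus_sK_{p+1-s}(\ul V';\ul d')\oo\bw^s(x\oo V_{\hi}).\]
Here $V'_i=\ol V_i$, $d'_i=d_i+t$, and $d'_k=d_k-1$ for $k\neq i$. This map is equivariant for $\GL(\ol V_i)\times\prod_{k\neq i}\GL(V_k)$ and lowers the degree in $x$ by one. So the relevant summand has $s=\lambda^i_1+t+1$, and it yields a weight $\mu$ with $\mu^i=(\lambda^i_2,\lambda^i_3,\cdots)$. Also $\ol V_i\neq0$, because $d'_i\geq1$. This is (D).

Suppose instead that $x^t\alpha\neq0$ for all $t$. Replace each $\Sym^dV_i$ in the Koszul complex by $\mc Q^d$, and let $\mc H$ be the resulting homology bundle on $\PP V_i$. By Serre vanishing, $K_p(\ul V;\ul d+te_i)=H^0(\mc H\oo\mc Q^t)$ for $t\gg0$. The fiber of $\mc H$ at $o$ is
\[\bigoplus_{p'}K_{p'}(\ul V_{\hi};\ul d_{\hi})\oo\bw^{p-p'}(\ol V_i\oo V_{\hi}),\]
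and the $p'$-th summand has degree $p'+d_i$ in $x$. Now (\ref{eq:o}) gives (E).
\end{proof}

The following consequence is also contained in the known results for two factors \cite{FH}.

\begin{corollary}\label{cor:two}
If $d_2\geq1$ and $K_p(V_1,V_2;d_1,d_2)\neq0$, then $d_1\leq a_2$.
\end{corollary}

\begin{proof}
Apply the lemma repeatedly with $i=2$. After $j\leq a_2$ steps of kind (D) we reach (E), which forces $d_1-j=0$.
\end{proof}

\begin{proposition}\label{prop:core}
Suppose that all but at most one of the $V_i$ have dimension at most $a+1$, and that all $d_i\geq\delta\geq a\geq1$. If $K_p(\ul V;\ul d)\neq0$, then
\[p+\delta\geq\tfrac13(\delta-a+1)(a+1)^2.\]
\end{proposition}

\begin{proof}
We use induction on $\delta$, and then on $n$. For $\delta=a$, Lemma~\ref{lem:lap}(1) suffices. Let $c=\delta-a\geq1$ and $A=(a+1)^2$. Corollary~\ref{cor:two} shows that $n\geq3$, so Lemma~\ref{lem:lap}(2) provides an index $i$ with $\lambda^i_1\geq\delta+\delta^2/3-p/\delta$. Apply Lemma~\ref{lem:delete} in this direction.

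In case (E) we are done by induction on $n$. In case (D) we have $p\geq p'+\lambda^i_1$ and, by induction, $p'+\delta-1\geq cA/3$. Therefore
\[3(\delta+1)(p+\delta)\geq\delta cA+\delta^3+3\delta^2+6\delta\geq\delta cA+(\delta+1)^3.\]
Since $(\delta+1)^3=(a+1+c)^3\geq A(\delta+1+c)$, the right side is at least $(\delta+1)(c+1)A$.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
Let $H^q_N(X)\neq0$ and put $a=a_2$. By Proposition~\ref{prop:2U} and (\ref{eq:smallq}), it remains to show that $N\geq L/3$ when $q\geq a$. Let $\Gamma$ be the minimum of $\prod(j_i+1)$ over all $q$-types. Only the terms with $t\leq a$ contribute to $\ell$, so $L\leq(a+1)\Gamma$. We prove $N\geq(a+1)\Gamma/3$ by induction on $n$, with the convention $a_3=0$ if $n=2$.

If $q-a\leq a_3$, then $\Gamma\leq(a+1)(q-a+1)$ and Proposition~\ref{prop:core} applies. Otherwise $n\geq3$, and a level $j$ in direction $n$ satisfies $q-j>a$. By (\ref{eq:level}) we have $N\geq(j+1)m$, and the inductive bound for $m$ finishes the proof.
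\end{proof}

Part (4) follows from the next theorem, together with Theorem~\ref{thm:nonvan} for the type $(a_2,c,0,\cdots,0)$.

\begin{theorem}\label{thm:sharp}
If $q=a_2+c$ with $c\geq1$ and $100(c+1)\leq q$, then $K_{p,q}(\ul a)=0$ for $p+q<(c+1)(a_2^2+a_2+c)$.
\end{theorem}

\begin{proof}
Put $g(k)=(k+1)(q-k)^2+kq$. We must rule out $K_{p,q}(\ul a)\neq0$ with $p<g(c)$. Such a $p$ satisfies $p<(c+1)q^2\leq q^3/100$.

Start from a weight of $K_{p,q}(\ul a)$, and call a direction $i$ \emph{long} if the current weight has $\lambda^i_1-d_i\geq q^2/4$. As long as three or more factors remain, apply Lemma~\ref{lem:delete} in a long direction. Keep the direction of the preceding step whenever it is still present and still long.

Each step (D) lowers the homological degree by at least $q^2/4$, so there are fewer than $4(c+1)\leq q/25$ such steps. Hence all $d_i\geq0.96\,q$ throughout, and Lemma~\ref{lem:lap}(2) guarantees that a long direction always exists. We end with two factors and a non-zero group $K_{p_0}(W',W'';d',d'')$.

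Let $k'$ and $k''$ count the steps (D) in the two surviving directions, and put $h=k'+k''$. Let $k$ count the remaining steps (D). Then
\[d'\geq q-k-k'',\qquad d''\geq q-k-k'.\]
One of the survivors, say $W''$, began with dimension at most $a_2+1$. Corollary~\ref{cor:two} gives $d'\leq a_2-k''$, so $k\geq c$. By Lemma~\ref{lem:lap}(1),
\[p_0\geq d'd''\geq(q-k)^2-hq,\qquad p_0>q^2/2.\]

The quantity $\lambda^i_1-d_i$ can increase only at a step (D) in another direction, and then by at most one. When direction $i$ is omitted, this quantity becomes the new homological degree, which is at least $p_0$. So a direction that is eventually omitted is long at all earlier times. The steps in that direction therefore form one consecutive run, ending with (E). If $p_-$ is the homological degree after the run, then each step (D) of the run lowers the degree by at least $p_-+d_i$.

If at most one run contains a step (D), then $d_i\geq q-h$ during that run, and
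\[p\geq(k+1)p_0+k(q-h)+hq^2/4 .\]
If two or more runs do, then the first of them has $p_-\geq2p_0$. So $p\geq(k+2)p_0+hq^2/4$, and the same inequality follows because $p_0>kq$. In both cases
\[p\geq g(k)+h\big(q^2/4-(k+1)q-k\big)\geq g(k).\]
Since $g$ is increasing on $[0,q/25]$, we obtain $p\geq g(c)$, a contradiction.
\end{proof}

\section{The end of a row for large factors}\label{sec:large}

For $0\leq b\leq q/(n-1)$ put
\[s=q-(n-1)b,\qquad w_i=u_i-b,\qquad w=w_1\cdots w_n,\qquad F_i=w/w_i+w_i.\]
When $a_n\geq q$, the tuple $(b,\cdots,b,b+s)$ is a $q$-type, and the value of $r$ on it is
\[\rho(b)=\Pi-w-b+s(F_n-s-1).\]
Together with (\ref{eq:smallq}), the following theorem proves (3b) and makes $U$ explicit.

\begin{theorem}\label{thm:large}
If $a_n\geq2n(q+1)^n$ and $H^q_N(X)\neq0$, then $N\leq\max_b\rho(b)$.
\end{theorem}

\begin{proof}
We use induction on $n$, and we may assume $q\geq1$. For $n=2$ all the $\rho(b)$ equal $r(q)$, and (3a) applies. Let $n\geq3$, and let $\lambda$ be a weight of $H^q_N(X)$.

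\smallskip
\noindent\emph{Case 1: in some direction $i$ there is a level $j$ with $(n-1)j\geq q$.}
By induction, the number $m$ of Lemma~\ref{lem:level} is at most the value of $\rho$ for $X_{\hi}$ at some $b$, where $q-j=(n-2)b+s'$ and $s'\geq0$. If $n=3$ we may take $s'=0$. Put $h=j-b$. Then $h\geq0$ and $s=h+s'$. Moreover, $s'>0$ implies $h\geq1$ and $n\geq4$.

Let $k$ be the last index different from $i$, and put $x=w_i$, $y=w_k$ and $B=w/(xy)$. Inequality (\ref{eq:level}) becomes
\[N\leq\Pi-w-b+h(F_i-h-1)+(x-h)\,s'\,(B+y-s'-1).\]
Rearranging gives
\[\rho(b)-N\geq h(F_n-F_i)+s'(F_n-F_k)+s'\big(h(B-2)-(x-h-1)(y-s'-1)\big).\]
Since $F_n$ is the largest of the $F_l$, we are done if $s'=0$.

Otherwise $B\geq y^2$ and $y>s'$. Put $t=\max(x-y,0)$. From $F_k-F_i=(B-1)(x-y)$ we get $F_n-F_i\geq(B-1)t\geq s'yt$. Also
\[(x-h-1)(y-s'-1)\leq(x-2)y\leq yt+h(B-2).\]
Hence $N\leq\rho(b)$.

\smallskip
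\noindent\emph{Case 2: every level $j$, in every direction, satisfies $(n-1)j<q$.}
Let $b$ be the largest integer less than $q/(n-1)$, so that $s\geq1$. Put $C=u_1\cdots u_{n-2}$. If $j$ is a level in direction $i$, then Proposition~\ref{prop:2U} for $X_{\hi}$ gives
\[\lambda^i_{b+1}\leq\lambda^i_{j+1}=m+j\leq2qC.\]

Write $V_i=A_i\oplus\ol V_i$, where $A_i$ is spanned by the first $b$ basis vectors, and put $\ol V=\bigotimes\ol V_i$. Filter the Koszul complex by the total degree of the polynomial factor in the $A_i$. The associated graded differential involves only $\ol V$.

Under $\prod\GL(\ol V_i)$, a highest weight vector for $\lambda$ has weight $(\lambda^i_{b+1},\lambda^i_{b+2},\cdots)_i$. This weight must therefore occur in some
\[K_{p'}(\ol V_1,\cdots,\ol V_n;\ul d)\oo\bw^{N-q-p'}(V/\ol V),\qquad0\leq d_i\leq q.\]
The first factor then has a weight $\mu$ with all $\mu^i_1\leq2qC$. By Lemma~\ref{lem:lap}(3),
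\[p'\leq\big(2nq^n+(q+1)^n-q^n-q-1\big)C\leq(u_n-q-1)\,C .\]
On the other hand, $w/w_n\geq Cu_{n-1}(1-b/u_n)^{n-1}\geq C(u_n-q)$. Since $q+b\leq C$ and $\dim V/\ol V=\Pi-w$, we conclude that
\[N\leq\Pi-w+p'+q\leq\Pi-w-b+w/w_n\leq\rho(b).\qedhere\]
\end{proof}

\section{The linear strand}\label{sec:linear}

For $q=1$ we have $L=2$ and $U=\Pi/u_n+u_n-2$. To prove (3c) we must show that $H^1_N(X)=0$ for $N>U$. For $n=2$ this is part of (3a). A \emph{hook} is a partition $\nu$ with $\nu_2\leq1$. Lemma~\ref{lem:level} leaves two possibilities for a weight $\lambda$ of $H^1_N(X)$ in direction $i$:
\begin{itemize}
\item it has level $1$, in which case $\lambda^i$ is a hook and $N\leq\Pi/u_i+u_i-2\leq U$;
\item it has level $0$, in which case $H^1_{\lambda^i_1}(X_{\hi})\neq0$.
\end{itemize}
If $u_n=2$, induction on $n$ in direction $1$ gives $N\leq\Pi/2=U$. It remains to treat $n\geq3$ and $u_n\geq3$.

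\subsection{Three factors}
In this subsection $n=3$, the $u_i\geq1$ are arbitrary, and $s=u_1+u_2+u_3$. Call a weight of $H^1_N(X)$ \emph{short} if $\lambda^i_1\leq s-u_i-2$ for all $i$. By the case of two factors, a weight that is not short has level $1$ in some direction.

\begin{proposition}\label{prop:short}
If $s\geq9$ and $H^1_N(X)$ has a short weight, then $N\leq3s-18$.
\end{proposition}

\begin{proof}
Let $E(s)$ be the maximum of $s-3$ and of all $N$ for which a short weight occurs with dimension sum $s$. Let $\lambda$ be short. If some $\lambda^i$ is a hook, then $N\leq\lambda^i_1+u_i-1\leq s-3$. This covers $s\leq5$. Assume from now on that no $\lambda^i$ is a hook.

By (\ref{eq:bott}), a highest weight vector of weight $\lambda$ maps to a non-zero section of $R^1\pi_*\bw^NM$, in each direction $i$. By (\ref{eq:o}) its restriction to $\pi^{-1}(o)$ is non-zero. So is its restriction to the larger subvariety $X'=\{x_{i,a_i}=0\}$. Since $M|_{X'}=M_{X'}\oplus(x_{i,a_i}\oo V_{\hi})$, the group $H^1_{N'}(X')$ with $N'=N-\lambda^i_{u_i}$ has a weight $\mu\subseteq\lambda$. Either $\mu$ is short for $X'$, or some $\mu^k$ is a hook and $N'\leq\lambda^k_1+u_k-1\leq s-3$. Hence
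\begin{equation}\label{eq:last}
\lambda^i_{u_i}\geq N-E',\qquad\text{where }E'=\max(E(s-1),\,s-3).
\end{equation}

Now apply (\ref{eq:lap}) with $\ul d=(1,1,1)$ and $p=N-1$. It gives $\av{J^{123}}=1$ and $\sum_e\av{\prod_i(1+J^i_e)}=0$. Expanding the second identity, we find $N=-\sum_i\av{J^i+J^{\hi}}$. Subtracting the same identity from $\sum_e\av{\prod_i(1-J^i_e)}\geq0$, we find $\sum_i\av{J^i}\leq-1$. By Lemma~\ref{lem:content},
\begin{equation}\label{eq:two}
\sum_i\lambda^i_{u_i}\leq s-1,\qquad N+\sum_i\lambda^i_{u_i}\leq\sum_i(\lambda^i_1+u_i)\leq3s-6 .
\end{equation}
Combined with (\ref{eq:last}), these give
\[N\leq E'+(s-1)/3,\qquad4N\leq3E'+3s-6 .\]

The first inequality yields $E(6)\leq4$ and $E(7)\leq6$. A short weight with $s=7$, $N=6$ and no hook is $((2,2,2),(3,3),(3,3))$ up to order, and this violates (\ref{eq:two}). So $E(7)\leq5$, and then $E(8)\leq7$ and $E(9)\leq9$. For $s\geq10$, induction gives $E'\leq3s-21$. The second inequality then gives $4N\leq12s-69$, that is, $N\leq3s-18$.
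\end{proof}

This proves (3c) for $n=3$. Indeed, for $u_1\geq u_2\geq u_3\geq3$ we have
\[U-(3s-18)=(u_1-3)(u_2-3)-2u_3+7\geq(u_3-4)^2\geq0 .\]

\subsection{More factors}
Assume $n\geq3$ and $u_n\geq3$. Let $X^{(i)}=\PP V_i\times\PP V_{\hi}\supseteq X$. We have $R^0\pi_*\bw^NM=\mc G_0$ for both varieties, so $H^1_N(X^{(i)})=H^1(\mc G_0)$ is a subspace of $H^1_N(X)$.

\begin{lemma}\label{lem:hook}
Let $\lambda$ be a weight of $H^1_N(X)$ with $N>\Pi/u_n$. If $\lambda^i$ is a hook, then the $\lambda$-isotypic component lies in $H^1_N(X^{(i)})$, and $N\leq\Pi/u_i+u_i-2$.
\end{lemma}

\begin{proof}
It suffices to show that $H^1_{\lambda^i_1}(X_{\hi})=0$. If not, Proposition~\ref{prop:2U} gives $\lambda^i_1\leq2\Pi/(u_iu_n)$. Since $\Pi/(u_iu_n)\geq3$, it follows that $N\leq\lambda^i_1+u_i-1\leq\Pi/u_n$, a contradiction.
\end{proof}

The inequality in the next proposition fails only for $\ul a=(3^n)$, $(4,3^{n-1})$ and $(4^n)$. The proposition and Lemma~\ref{lem:hook} therefore complete the proof of (3c).

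\begin{proposition}\label{prop:hook}
Suppose that $(u_1-3)(u_2-3)\geq3(u_n-3)$ and $N>\Pi/u_n$. Then for every weight $\lambda$ of $H^1_N(X)$, some $\lambda^i$ is a hook.
\end{proposition}

\begin{proof}
For $n=3$ the hypothesis says that $3s-18\leq u_1u_2$, so Proposition~\ref{prop:short} applies. Let $n\geq4$, and let $X'$ be obtained from $X$ by omitting the third factor. Put $u=u_n$ and $h=\Pi/(u_3u)$, so that $h\geq u^2$. Consider
\[\psi_m\colon\bigoplus_kH^1_m(X'^{(k)})\longrightarrow H^1_m(X'),\]
where $k$ runs over the factors of $X'$ with $u_k=u$.

\emph{The map $\psi_m$ is surjective for $m>h$.} This follows from the induction hypothesis and Lemma~\ref{lem:hook}, because $u_k>u$ implies $hu/u_k+u_k-2\leq h$. The same results show that $H^1_m(X')=0$ for $m>h+u-2$.

\emph{The map $\psi_m$ is injective for $m\geq h-1$.} It suffices to show that distinct summands have no weight $\mu$ in common. In the $k$-th summand $\mu^k$ is a hook, so $\mu^k_1\geq h-u$. In another summand, with index $k'$, formula (\ref{eq:bott}) shows that the product of the factors of $X'$ other than $V_{k'}$ appears through hooks with at most $u-2$ boxes outside the first column. That column contains at most $h/u$ basis vectors divisible by $x_{k,0}$. So in that summand $\mu^k_1\leq h/u+u-2<h-u$.

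We may assume that $\nu=\lambda^3$ is not a hook. It then has level $0$, so $\nu_1\leq h+u-2$. Since $\nu$ has at most $u_3$ parts, $u_3\geq u$ and $|\nu|>u_3h$, we obtain
\[\nu_1>h,\qquad\nu_2\geq h,\qquad\nu_3>h-2>2 .\]

Let $\mc E$ and $\mc E_k$ denote $R^1\pi_*\bw^NM$ on $\PP V_3$, for $X$ and for $X_k=\PP V_3\times X'^{(k)}$ respectively. The kernel and cokernel of $\bigoplus\mc E_k\to\mc E$ are filtered with quotients $\ker\psi_m\oo\mc G_m$ and $\operatorname{coker}\psi_m\oo\mc G_m$. By (\ref{eq:bott}), $S_\nu V_3$ occurs in $H^0(\mc G_m)$ only for $m=\nu_1$, and in $H^1(\mc G_m)$ only for $m=\nu_2-1$. So it occurs neither in $H^0$ of the cokernel nor in $H^1$ of the kernel. Thus $\bigoplus H^0(\mc E_k)\to H^0(\mc E)$ is surjective on $\nu$-isotypic components.

Since $\nu_2>1$ and $\nu_3>2$, the module $S_\nu V_3$ does not occur in $H^1(\mc G_0)$ or $H^2(\mc G_0)$. The Leray spectral sequence now shows that $\bigoplus H^1_N(X_k)\to H^1_N(X)$ is surjective on $\nu$-isotypic components.

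Consequently, for some $k$, the group $H^1_N(X_k)$ has a weight $(\nu,\lambda^k,\kappa)$. Here $X_k$ has three factors, with vector spaces of dimensions $u_3$, $u$ and $h\geq9$. Since $N>u_3h$, the case $n=3$ shows that one of the three partitions is a hook. It is not $\nu$. It is not $\kappa$ either, since Lemma~\ref{lem:hook} would then give $N\leq u_3u+h-2\leq u_3h$. So $\lambda^k$ is a hook.
\end{proof}

\section{Examples}\label{sec:examples}

For $\ul a=(a,a,a)$ with $a\geq162$, Theorem~\ref{thm:large} shows that
\[K_{p,2}(\ul a)\neq0\iff4\leq p\leq3a^2+3a-2 .\]
The right end comes from the type $(1,1)$.

For $\ul a=(3,3,3)$, the interval of part (1) and the bound of \cite{ORS} are as follows.
\begin{center}
\begin{tabular}{c|cccccc}
$q$&1&2&3&4&5&6\\ \hline
$P-q$&1&4&9&16&31&54\\
$L-q$&1&4&9&20&37&54\\
$U-q$&17&34&45&50&53&54
\end{tabular}
\end{center}
The ring $R$ is Gorenstein, so $K_{p,q}$ is dual to $K_{54-p,6-q}$. Together with (3c), this proves (\ref{eq:iff}) in rows $1$, $3$, $5$ and $6$. The entries left undecided are $K_{p,4}$ for $16\leq p\leq19$, and their duals in row $2$. The conjecture predicts that they vanish.

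\begin{thebibliography}{ORS}

\bibitem[Bru]{Bru} J.~Bruce, \emph{Asymptotic syzygies in the setting of semi-ample growth}, arXiv:1904.04944.

\bibitem[EEL]{EEL} L.~Ein, D.~Erman and R.~Lazarsfeld, \emph{A quick proof of nonvanishing for asymptotic syzygies}, Algebr. Geom. \textbf{3} (2016), 211--222.

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, \emph{Asymptotic syzygies of algebraic varieties}, Invent. Math. \textbf{190} (2012), 603--646.

\bibitem[FH]{FH} J.~Friedman and P.~Hanlon, \emph{On the Betti numbers of chessboard complexes}, J. Algebraic Combin. \textbf{8} (1998), 193--203.

\bibitem[Kem]{Kem} M.~Kemeny, \emph{Linear syzygies of projective space}, arXiv:2311.03625.

\bibitem[ORS]{ORS} L.~Oeding, C.~Raicu and S.~V Sam, \emph{On the (non-)vanishing of syzygies of Segre embeddings}, arXiv:1708.03803.

\bibitem[OV]{OV} A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. \textbf{2} (1996), 581--605.

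\bibitem[Rai]{Rai} C.~Raicu, \emph{Representation stability for syzygies of line bundles on Segre--Veronese varieties}, J. Eur. Math. Soc. \textbf{18} (2016), 1201--1231.

\bibitem[Rub]{Rub} E.~Rubei, \emph{Resolutions of Segre embeddings of projective spaces of any dimension}, J. Pure Appl. Algebra \textbf{208} (2007), 29--37.

\bibitem[Wey]{Wey} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
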